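\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\TD}{{}^3\mathrm{D}_4}
\newcommand{\RF}{{}^2\mathrm{F}_4}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\parskip\medskipamount

\title[Exceptional groups of Lie rank two acting on polytopes]{Exceptional groups of Lie rank two\\ acting on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An abstract regular polytope whose automorphism group is a simple group $\Gt(q)$, $\TD(q)$ or $\RF(q)$ has rank at most $5$, and at most $4$ if $q$ is odd. For $\Gt(q)$ this answers two questions of Chen. The group $\TD(2^f)$ always occurs in ranks $3$ and $4$, and it occurs in rank $5$ precisely when $f$ is not a power of $3$.
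\end{abstract}

\maketitle

\section{Introduction}

An abstract regular polytope is a ranked partially ordered set, modelled on the face lattice of a convex polytope, whose automorphism group is transitive on flags. These objects correspond to string C-groups. To find the regular polytopes with a given group $G$ is therefore to find the ways of generating $G$ by a string of involutions with the intersection property. When $G$ is a finite simple group, the first thing one would like to know is which ranks occur.

Rank $3$ is well understood, through the work of Nuzhin and Mazurov on generation by three involutions of which two commute, and a theorem of Conder and Oliveros~\cite{CO}; see \cite[Section~3]{Survey}. Higher ranks have been studied one family at a time. We mention \cite{FL} for symmetric groups, \cite{CFLM} for alternating groups, \cite{LS1,LS2} for $\PSL_2(q)$ and $\PGL_2(q)$, and \cite{Br} for $\mathrm{PSp}_4(q)$. The exceptional groups of Lie rank one occur only in rank $3$. This is due to Leemans~\cite{Lee} for the Suzuki groups, and to Leemans, Schulte and Van Maldeghem~\cite{LSV} for the Ree groups in characteristic $3$.

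The exceptional groups of Lie rank two are the groups $\Gt(q)$ and $\TD(q)$, which act on generalized hexagons, and the Ree groups $\RF(q)$, which act on generalized octagons. Gvozdev and Nuzhin, and independently Chen, recently found string C-group representations of ranks $3$, $4$ and $5$ for $\Gt(q)$ with $q>2$ even (see \cite{Chen} for both constructions). Chen also searched exhaustively by computer for $q\leq 11$, and noted that the $2$-rank gives the upper bound $6$ when $q$ is odd. He asked whether $\Gt(q)$ can have rank $6$ or more for even $q$, and whether it can have rank $5$ or $6$ for odd $q$ \cite[Questions 4.1 and 4.2]{Chen}. We show that both answers are negative, and we treat the other two families as well.

\begin{theorem}\label{main}
Let $G$ be one of the simple groups $\Gt(q)$ with $q>2$, $\TD(q)$, or $\RF(q)$ with $q>2$.
\begin{enumerate}
\item[(a)] Every string C-group representation of $G$ has rank at most $5$.
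\item[(b)] If $q$ is odd, every such representation has rank at most $4$.
\item[(c)] Let $q=2^f$, and let $G$ be $\Gt(q)$ or $\TD(q)$. The set of ranks of the string C-group representations of $G$ is $\{3,4\}$ if $G=\TD(q)$ and $f\in\{1,3,9,27,\ldots\}$, and is $\{3,4,5\}$ otherwise.
\end{enumerate}
\end{theorem}

In the language of polytopes, the theorem lists all the groups $\Gt(q)$ and $\TD(q)$ that are automorphism groups of regular polytopes of rank at least $5$. For the triality groups in characteristic $2$, the answer depends on the subfields of $\F_q$. The existence statements for $\Gt(q)$ in (c) are those quoted above.

Our approach comes from~\cite{LSV}. There the rank is first bounded by means of the commuting dihedral groups at the two ends of the string. The borderline rank is then excluded by observing that the first generator $\rho_0$ centralizes the subgroup $G_{01}$ but cannot normalize the vertex stabilizer $G_0$, and by testing this against the maximal subgroups. In our groups commuting dihedral subgroups do exist, so we need to control their centralizers. For odd $q$ this leads to a rigidity statement: in rank $5$, the only involution centralizing $G_{01}$ is $\rho_0$. For even $q$ we argue in the generalized polygon, with two tools that go back to Serre: contractible fixed point sets in buildings~\cite{Se2}, and the Helly property of trees~\cite{Se1}. Our generators for $\TD(q)$ are a twisted version of strings of the kind found for $\Gt(q)$ by Gvozdev and Nuzhin.

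We do not determine the odd $q$ for which rank $4$ occurs. It does occur for $\Gt(q)$ with $q\leq 11$ by~\cite{Chen}, so the bound in (b) cannot be lowered. We also do not decide whether any group $\RF(q)$ attains the bound in (a).

\section{Basic notions}

\subsection{Polytopes and string C-groups}

Our reference is \cite[Chapter~2]{MS}. A \emph{string C-group} of \emph{rank} $n$ is a group $G$ together with distinct generating involutions $\rho_0,\ldots,\rho_{n-1}$ such that $\rho_i$ and $\rho_j$ commute whenever $|i-j|\geq 2$, and such that the \emph{intersection property}
\[ \gen{\rho_i\mid i\in I}\cap\gen{\rho_i\mid i\in J}=\gen{\rho_i\mid i\in I\cap J} \]
holds for all $I,J\subseteq\{0,\ldots,n-1\}$. These are exactly the automorphism groups of regular $n$-polytopes with their distinguished generators. The \emph{type} is the list of the orders of the products $\rho_{i-1}\rho_i$, and \emph{duality} reverses the order of the generators.

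We write $G_i$ for the subgroup generated by the $\rho_k$ with $k\neq i$, and $G_{ij}$ for the subgroup generated by those with $k\neq i,j$. We also put $G_{[i,j]}:=\gen{\rho_i,\ldots,\rho_j}$. By \cite[Proposition 2E16]{MS} and induction, a string of distinct involutions has the intersection property provided that
\begin{equation}\label{ip}
G_{[i,j-1]}\cap G_{[i+1,j]}=G_{[i+1,j-1]}\qquad\text{whenever } j\geq i+2.
\end{equation}

\subsection{The groups $\Gt(q)$ and $\TD(q)$}\label{groups}

Let $G$ be $\Gt(q)$ or $\TD(q)$, and put $e=1$ or $e=3$ accordingly. Let $p$ be the characteristic and $\K$ the algebraic closure of $\F_q$. Then $G=\ov G^F$, where $\ov G$ is simply connected of type $\Gt$ or $\mathrm D_4$ over $\K$ and $F$ is a Steinberg endomorphism. All roots of $\mathrm D_4$ count as long. We regard $\Gt(q)$ as a subgroup of $\TD(q)$, and we write $\SL_3^+=\SL_3$ and $\SL_3^-=\SU_3$. The following facts are standard; see \cite{DM}, \cite[Chapter~4]{GLS} and \cite{K1,K2}.

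\noindent\textbf{(F1)} Let $x\in G$ be semisimple of order greater than $2$. Then $C_{\ov G}(x)$ is connected and reductive. Its derived group is trivial, or a direct product of one or three root subgroups $\SL_2(\K)$ permuted transitively by $F$, or a group $\SL_3(\K)$ generated by long root subgroups. In the last case we say that $x$ has \emph{type $A_2$}. Its order then divides $q^2+q+1$ or $q^2-q+1$, and so is odd.

\noindent\textbf{(F2)} Let $q$ be odd and let $t\in G$ be an involution. Then
\[ C_{\ov G}(t)\cong \SL_2(\K)^{1+e}/\gen{(-1,\ldots,-1)},\qquad t=(-1,1,\ldots,1). \]
The first factor is an $F$-stable long root $\SL_2$, and $F$ permutes the others transitively. Projection onto the first two coordinates embeds $C_G(t)$ in $\SL_2(\K)^2/\gen{(-1,-1)}$, and so embeds $C_G(t)/\gen t$ in $\PGL_2(\K)^2$. An involution of $C_G(t)$ other than $t$ has all its coordinates of order $4$. It therefore has non-trivial image in both copies of $\PGL_2(\K)$.

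An element commutes with such an involution just when the coordinates all commute or all anticommute. This gives the next fact.

\noindent\textbf{(F3)} Let $q$ be odd and let $E\leq G$ be a four-group. Then $\ov T:=C_{\ov G}(E)^\circ$ is a maximal torus, of index $2$ in $C_{\ov G}(E)$. Every element of $C_{\ov G}(E)\setminus\ov T$ is an involution inverting $\ov T$, and the involutions of $G\cap \ov T$ are those of $E$.

We need the maximal subgroups of $\Gt(q)$ for odd $q$, and of $\TD(q)$ for all $q$. By Kleidman~\cite{K1,K2}, each of them is of one of the following kinds.

\begin{itemize}
\item[(M1)] A maximal parabolic subgroup.
\item[(M2)] The centralizer of a non-trivial automorphism of $G$. These are the involution centralizers for odd $q$; the subfield subgroups $\Gt(q_0)$ and $\TD(q_0)$, where $q=q_0^\ell$ with $\ell$ prime, and $\ell\neq 3$ for $\TD$; the subgroups ${}^2\Gt(q)$ of $\Gt(q)$; and the subgroups $\Gt(q)$ and $\PGL_3^\eps(q)$ of $\TD(q)$, which centralize automorphisms of order $3$.
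\item[(M3)] In $\TD(q)$, the normalizer of a cyclic group $Z$ of order $q^2+\eps q+1$ generated by an element of type $A_2$. Each element of this normalizer centralizes or inverts $Z$, and the centralizer of $Z$ has a normal subgroup $\SL_3^\eps(q)$ of odd index. In $\Gt(q)$, the normalizer $\SL^\eps_3(q)\!:\!2$ of a long root $\SL_3^\eps(q)$, which normalizes such a subgroup $Z$ of $\TD(q)$; and, if $p=3$, its image under a graph automorphism.
\item[(M4)] In $\TD(q)$, a torus normalizer $(q^2\pm q+1)^2.\SL_2(3)$ or $(q^4-q^2+1).4$. These groups contain no four-group.
\item[(M5)] In $\TD(q)$ with $q$ even, $\SL_2(q^3)\times\SL_2(q)$.
\item[(M6)] In $\Gt(q)$, one of $2^3\!\cdot\!\PSL_3(2)$, $\Gt(2)$ with $p\geq5$, $\PGL_2(q)$ with $p\geq 7$, $\PSL_2(8)$, $\PSL_2(13)$, and $J_1$ with $q=11$.
\end{itemize}

We use Dickson's list of the finite subgroups of $\PGL_2(\K)$ freely, and we take information on small groups from~\cite{Atlas}.

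\subsection{Generalized polygons in characteristic 2}

Now let $q$ be even and let $G$ be any of the groups in Theorem~\ref{main}. Let $\Delta$ be the incidence graph of its generalized $m$-gon, where $m$ is $6$ or $8$. The group $G$ preserves the bipartition, and the vertex stabilizers are its maximal parabolic subgroups. Two vertices are \emph{opposite} if their distance is $m$. We write $\Delta^Y$ for the subgraph fixed by a subgroup $Y$.

The stabilizer of two opposite vertices is a Levi subgroup. Its involutions generate a group $M$ isomorphic to $\SL_2(q)$, $\SL_2(q^3)$ or $\Sz(q)$, which we call a \emph{fundamental subgroup}. For the following facts see \cite[Sections 12 and 18]{AS}.

\noindent\textbf{(F4)} Each fundamental subgroup $M$ commutes with a fundamental subgroup $M^\perp$, generated by the two root groups perpendicular to those of $M$, and $M^{\perp\perp}=M$. For each involution $s\in M$ we have $C_G(s)=O_2(C_G(s))\rtimes M^\perp$.

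\noindent\textbf{(F5)} In $\TD(q)$, one of $M,M^\perp$ is $\SL_2(q)$ and the other is $\SL_2(q^3)$, and their product is the subgroup in (M5). Their involutions are long and short root elements respectively, and these are not conjugate. A long root element lies in a unique long root subgroup. Two long root elements whose product has odd order greater than $1$ lie in a common fundamental $\SL_2(q)$.

The next lemma is the rank two case of an observation in~\cite{Se2}. Trees are understood to be non-empty.

\begin{lemma}\label{tree}
Let $Y\leq G$. If $Y$ fixes a vertex but no vertex opposite to it, or if $O_2(Y)\neq 1$, then $\Delta^Y$ is a tree.
\end{lemma}

\begin{proof}
Give each edge length $1$, so that $\Delta$ has diameter $m$ and girth $2m$. Suppose that $Y$ fixes a point $c$ but no point at distance $m$ from $c$. Each point of $\Delta^Y$ is joined to $c$ by a unique shortest path, and this path lies in $\Delta^Y$. Hence $\Delta^Y$ is contractible. This settles the first case.

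In the second case, the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS} gives a proper parabolic subgroup $P\geq Y$ with $O_2(Y)\leq O_2(P)$. Let $c$ be the vertex, or the midpoint of the edge, with stabilizer $P$. As $O_2(P)$ acts regularly on the points at distance $m$ from $c$, none of them is fixed by $Y$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We proceed from the high ranks downwards. Lemmas~\ref{ends}, \ref{odddih} and~\ref{evendih} describe the dihedral groups at the ends of the string, and Lemma~\ref{six} deduces that the rank is at most $5$. Lemmas~\ref{unique} to~\ref{oddfive} exclude rank $5$ for odd $q$. Lemma~\ref{evenfive} excludes it for the groups $\TD(2^f)$ with $f$ a power of $3$. Lastly, Lemmas~\ref{strings} and~\ref{generate} supply the examples.

Until Section~\ref{constr}, $G$ is one of the groups in the theorem, and $\rho_0,\ldots,\rho_{n-1}$ is a string C-group representation of $G$ of rank $n\geq 5$. We put
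\[ D:=\gen{\rho_0,\rho_1},\qquad D':=\gen{\rho_{n-2},\rho_{n-1}}, \]
and note that $D$ and $D'$ commute.

\subsection{Commuting dihedral subgroups}

The first lemma is the form in which we use the normalizer argument of~\cite{LSV}.

\begin{lemma}\label{ends}
No two consecutive generators commute. No non-trivial subgroup of $\gen{\rho_0\rho_1}$ is normalized by $\rho_2$, and no non-trivial subgroup of $\gen{\rho_{n-2}\rho_{n-1}}$ is normalized by $\rho_{n-3}$.
\end{lemma}

\begin{proof}
If $\rho_i$ and $\rho_{i+1}$ commuted, then $G_{[0,i]}$ would be a proper non-trivial normal subgroup of $G$. A subgroup of $\gen{\rho_0\rho_1}$ is normalized by $\rho_0$ and $\rho_1$, and is centralized by $\rho_i$ for $i\geq3$. If $\rho_2$ normalizes it too, it is normal in $G$ and hence trivial. The last assertion is dual.
\end{proof}

\begin{lemma}\label{odddih}
Let $q$ be odd, and let $D_1,D_2$ be commuting non-abelian dihedral subgroups of $G$, with cyclic subgroups $\gen{x_1},\gen{x_2}$ of index $2$. Then, for at least one $i\in\{1,2\}$, every involution of $C_G(D_i)$ normalizes $\gen{x_{3-i}}$.
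\end{lemma}

\begin{proof}
Write $D_1=\gen{s,s'}$ with involutions $s,s'$ and $x_1=ss'$. Put $N:=C_G(D_1)$, so that $s,s'\notin N$ and $D_2\leq N$.

Suppose first that $N$ contains no four-group. By (F2), applied to $s$, the group $N$ embeds in $\PGL_2(\K)^2$, and both projections have kernels of odd order. So neither image contains a four-group, and each is cyclic, dihedral of twice odd order, or contained in a Borel subgroup. In all these groups, every involution inverts the product of any two involutions. Hence every involution of $N$ inverts $x_2$, and we may take $i=1$.

Now suppose that $N$ contains a four-group $E$, and let $\ov T:=C_{\ov G}(E)^\circ$. By (F3), both $s$ and $s'$ invert $\ov T$, and $x_1\in \ov T$. Let $\ov L$ be the derived group and $\ov Z\leq \ov T$ the centre of $C_{\ov G}(x_1)$. Then $\ov L\neq1$, since $D_2$ is not abelian.

Assume that $x_1$ is not of type $A_2$. By (F1), $\ov L$ is a product of groups $\SL_2(\K)$ permuted transitively by $F$. On each of them $s$ acts as an involution of $\PGL_2(\K)$, so $\ov S:=C_{\ov L}(s)$ is a torus. Some $u\in E$ acts non-trivially on one factor, since $C_{\ov G}(E)^\circ=\ov T$, and hence on all factors. On each factor $u$ and $s$ act as distinct commuting involutions, so $u$ inverts $\ov S$.

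An element $g\in N$ acts on each factor as an element of $\ov S$ or of $\ov Su$. As $g$ is fixed by $F$, the same alternative holds for all factors. So $g$ or $gu$ lies in $\ov S\,\ov Z$. Its component in $\ov Z$ is both centralized and inverted by $s$, and thus has order at most $2$. It follows that $N\leq A\gen u$, where $A$ is an abelian group inverted by $u$. The involutions of $A$ are central in $A\gen u$, so the two involutions generating $D_2$ lie outside $A$. Therefore $x_2\in A$, and again we may take $i=1$.

By symmetry, we are left with the case where $x_1$ and $x_2$ both have type $A_2$, with $\ov T$ and $\ov L\cong \SL_3(\K)$ as above. The element $s$ inverts $C_{\ov G}(x_1)/\ov L$ and centralizes $x_2$, which has odd order. So $x_2\in \ov L$. Since $s$ inverts a maximal torus of $\ov L$, it acts on $\ov L$ as the inverse transpose map followed by an inner automorphism. Hence $x_2$ has eigenvalues $\nu,1,\nu^{-1}$ for some $\nu$, and lies in the $\SL_2(\K)$ of a long root $\alpha$. The root system of $C_{\ov G}(x_2)$ then contains all roots perpendicular to $\alpha$. These are two short roots in $\Gt$, and three mutually perpendicular pairs of roots in $\mathrm D_4$. In neither case do they fit into a long subsystem $A_2$. This contradiction completes the proof.
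\end{proof}

In characteristic $2$ we can say exactly where $D$ and $D'$ lie.

\begin{lemma}\label{evendih}
Let $q$ be even. There is a fundamental subgroup $M$ such that
\[ D\leq M=C_G(D'),\qquad D'\leq M^\perp=C_G(D). \]
\end{lemma}

\begin{proof}
We first show that $DD'$ fixes no vertex of $\Delta$. Put $A:=\gen{\rho_0,\rho_{n-1}}$ and
\[ Y_1:=\gen{A,\rho_1},\qquad Y_2:=\gen{A,\rho_2,\ldots,\rho_{n-3}},\qquad Y_3:=\gen{A,\rho_{n-2}}. \]
Each of the groups $A$, $Y_1$, $Y_2$, $Y_3$, $\gen{Y_1,Y_2}$ and $\gen{Y_2,Y_3}$ has $\rho_0$ or $\rho_{n-1}$ in its centre. By Lemma~\ref{tree}, the graphs $\Delta^{Y_i}$ are subtrees of the tree $\Delta^A$, and the second meets both the first and the third. If $DD'=\gen{Y_1,Y_3}$ fixed a vertex, the three subtrees would meet pairwise and so would have a common vertex. This vertex would be fixed by $G$, which is absurd.

The group $D\gen{\rho_{n-1}}$ fixes a vertex $u$, by Lemma~\ref{tree}. If $D$ fixed no vertex opposite $u$, then $\Delta^D$ would be a finite tree. The group $D'$ would fix its centre, and so would fix one of its vertices, contrary to the previous paragraph. Thus $D$ fixes two opposite vertices, and lies in a fundamental subgroup $M$.

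By (F4) we have $M^\perp\leq C_G(D)\leq C_G(\rho_0)=R\rtimes M^\perp$, where $R$ is a $2$-group. So $C_G(D)=R_0M^\perp$, where $R_0:=R\cap C_G(D)$. Now $R_0$ is normal in $D\,C_G(D)$, and this group contains $DD'$ and hence fixes no vertex. By Lemma~\ref{tree}, $R_0=1$. Therefore $C_G(D)=M^\perp$, and in particular $D'\leq M^\perp$. The same argument, applied to $D'$ and $M^\perp$, gives $C_G(D')=M$.
\end{proof}

\subsection{String C-groups of rank at least six}

Part (a) of the theorem now follows quickly.

\begin{lemma}\label{six}
We have $n=5$.
\end{lemma}

\begin{proof}
Suppose that $n\geq 6$. Then $\rho_2$ centralizes $D'$, and $\rho_3,\ldots,\rho_{n-1}$ centralize $D$. If $q$ is odd, Lemma~\ref{odddih} shows that $\rho_2$ normalizes $\gen{\rho_0\rho_1}$ or that $\rho_{n-3}$ normalizes $\gen{\rho_{n-2}\rho_{n-1}}$. If $q$ is even, Lemma~\ref{evendih} gives $\rho_2\in M$ and $\rho_3\in M^\perp$, so $\rho_2$ and $\rho_3$ commute. Both conclusions contradict Lemma~\ref{ends}.
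\end{proof}

\subsection{String C-groups of rank five in odd characteristic}

In this subsection $q$ is odd and $n=5$, so $G_{01}=\gen{\rho_2,\rho_3,\rho_4}$. We show that the proper subgroup $G_0$ lies in no maximal subgroup of $G$. Everything rests on the following lemma.

\begin{lemma}\label{unique}
The only involution of $G$ that centralizes $G_{01}$ is $\rho_0$.
\end{lemma}

\begin{proof}
Let $t\neq\rho_0$ be another. If $t$ commutes with $\rho_0$, then $G_{01}$ centralizes the four-group $\gen{t,\rho_0}$. By (F3), the non-commuting involutions $\rho_3,\rho_4$ both invert the corresponding torus. So $\rho_3\rho_4$ lies in this torus, and $\rho_2$ normalizes $\gen{\rho_3\rho_4}$, contrary to Lemma~\ref{ends}.

Hence $\gen{t,\rho_0}$ is a non-abelian dihedral group commuting with $D'$. Its centralizer contains $\rho_2$, which does not normalize $\gen{\rho_3\rho_4}$. By Lemma~\ref{odddih}, every involution of $C_G(D')$ normalizes $\gen{t\rho_0}$. In particular, $\rho_1$ does. But $\gen{t\rho_0}$ is also normalized by $\rho_0$ and centralized by $G_{01}$. So it is normal in $G$, a contradiction.
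\end{proof}

If $X$ is a maximal subgroup of $G$ containing $G_0$, then $\rho_0\notin X$, and Lemma~\ref{unique} tells us that
\begin{equation}\label{star}
\text{no involution of $X$ centralizes $G_{01}$.}
\end{equation}

\begin{lemma}\label{generic}
The subgroup $G_0$ lies in no subgroup $X$ of the kinds {\rm(M1)} to {\rm(M4)}.
\end{lemma}

\begin{proof}
Put $E:=\gen{\rho_2,\rho_4}$. This four-group rules out (M4). An automorphism of $G$ centralizing $G_0$ fixes $\rho_0$ by Lemma~\ref{unique}, and so is trivial. This rules out (M2). For the other two cases, note that $\rho_0$ centralizes $E$ without lying in it. By (F3), it inverts the maximal torus $\ov T:=C_{\ov G}(E)^\circ$.

Suppose that $X=\ov P^F$ for an $F$-stable parabolic subgroup $\ov P$. Since $|E|$ is prime to $p$, the group $E$ lies in a Levi subgroup of $\ov P$. The derived group of this Levi subgroup is simply connected, so the commuting semisimple elements $\rho_2,\rho_4$ lie in one of its maximal tori. That torus must be $\ov T$. Hence $\ov P^{\rho_0}$ is the parabolic subgroup opposite to $\ov P$ with respect to $\ov T$, and $X\cap X^{\rho_0}$ is a Levi subgroup of $X$. It contains $G_{01}$. Its centre contains the involution $h_r(-1)$, where $r$ is a root of the relative root system perpendicular to those of the Levi subgroup. This contradicts~\eqref{star}.

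Finally, let $X$ be of kind (M3). We work in $\TD(q)$, and we take $\ov T$ in the group of type $\mathrm D_4$. After applying a graph automorphism if necessary, we may assume that $G_0$ normalizes a cyclic group $Z$ as in (M3). The normalizer of $Z$ is too small to contain $G$, so $Z^{\rho_0}\neq Z$. If $E$ centralized $Z$, then $Z$ would lie in $\ov T$ and be inverted by $\rho_0$. Hence $E=\gen{u,v}$, where $u$ centralizes $Z$ and $v$ inverts it.

The involution $u$ lies in the subgroup $\SL_3^\eps(q)$ that centralizes $Z$, and is central in a long root $\SL_2(q)$ of that subgroup. This $\SL_2(q)$ is the first factor of the centralizer of $u$ in (F2). Under the embedding in (F2), the group $Z$ therefore lies in the second factor $\SL_2(\K)$. Since $\rho_0$ centralizes $u$, so does $J:=\gen{Z,Z^{\rho_0}}$. The group $J$ is normalized by $G_{01}$, and it is not cyclic, because it has two subgroups of order $|Z|$.

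If $|J|$ were odd, then $J$ would fix a unique point of the projective line, and $v$ would fix this point too. But $v$ inverts $Z$, and so interchanges the two fixed points of $Z$. Hence $|J|$ is even, and $u$ is the unique involution of $J$. Then $u\in X$ centralizes $G_{01}$, again contradicting~\eqref{star}.
\end{proof}

This completes the case $G=\TD(q)$. For $G=\Gt(q)$, the subgroups in (M6) remain.

\begin{lemma}\label{small}
The subgroup $G_0$ lies in no maximal subgroup $X$ of $\Gt(q)$ isomorphic to $2^3\!\cdot\!\PSL_3(2)$ or $\Gt(2)$.
\end{lemma}

\begin{proof}
Let $X=2^3\!\cdot\!\PSL_3(2)$, and let $a_1,\ldots,a_4$ be the images of $\rho_1,\ldots,\rho_4$ in $\PSL_3(2)$. Recall that $\PSL_3(2)$ is not generated by three involutions of which two commute \cite[Section~3]{Survey}. Suppose that the $a_i$ generate $\PSL_3(2)$. By simplicity, no two consecutive ones commute. Then $\gen{a_3,a_4}$ is a non-abelian subgroup of the centralizer of $a_1$, which has order $8$. So $a_1\in\gen{a_3,a_4}$, and three of the $a_i$ suffice, a contradiction.

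The $a_i$ thus generate a proper subgroup, and $G_0$ normalizes a subgroup $E_0$ of order $2$ or $4$ in the normal subgroup $2^3$. Order $2$ is excluded by~\eqref{star}. If the order is $4$, then $G_0$ normalizes the torus $C_{\ov G}(E_0)^\circ$, and hence the group $\SL_3(\K)$ generated by its long root subgroups. So $G_0$ lies in a subgroup of kind (M3), contrary to Lemma~\ref{generic}.

Now let $X=\Gt(2)$, with $p\geq 5$, and write $H:=G_{01}$. Every non-solvable subgroup of $X$ contains a subgroup $\PSL_2(7)$. On the natural $7$-dimensional module of $G$, such a subgroup affords its irreducible character of degree $7$, which remains irreducible modulo $p$. Since $H$ preserves the eigenspaces of $\rho_0$, it is solvable. The normalizer $7\!:\!6$ of a subgroup of order $7$ contains no four-group, so $O_7(H)=1$.

Suppose that $O_2(H)\neq 1$. Then $H$ lies in a maximal parabolic subgroup of $\Gt(2)$. One of these is an involution centralizer, so by~\eqref{star} $H$ lies in the other, which is $P=R\!:\!D_{12}$ with $R\cong C_4\times C_4$. Let $E_0$ be the four-group in $R$, and put $O:=O_2(P)$. Then $|O:R|=2$, and $P/O\cong S_3$ acts faithfully on $E_0$. By~\eqref{star}, $H$ contains an element $g$ of order $3$. It acts on $R$ without non-trivial fixed points, so $H\cap R$ is $1$, $E_0$ or $R$, and $C_O(g)=\gen s$ for an involution $s$.

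If $R\leq H$, then $\rho_0$ centralizes $R$, and (F3) forces $\rho_0\in E_0\leq X$, which is false. Hence $[H\cap O,g]\leq H\cap R\leq E_0$. By coprime action, $H\cap O\leq E_0\gen s$, and so $H\cap O$ centralizes $s$. The Frattini argument gives $H=(H\cap O)N_H(\gen g)$, and $N_H(\gen g)$ normalizes $C_O(g)$. Thus $H$ centralizes $s$, contradicting~\eqref{star}.

Consequently the Fitting subgroup $Q$ of $H$ is a $3$-group, and $C_H(Q)\leq Q$. By (F2), $H$ embeds in $\PGL_2(\K)^2$, so its Sylow $3$-subgroups are abelian and $Q$ is one of them. A Sylow $3$-subgroup of $X$ is extraspecial of order $27$ and exponent $3$. Its non-trivial central elements lie in class $3A$, and its non-central elements lie in class $3B$. As $H/Q$ contains a four-group and acts faithfully on $Q$, we get $Q\cong C_3\times C_3$. Exactly one subgroup $\gen w$ of order $3$ in $Q$ is generated by an element of class $3A$, so $N_X(Q)$ normalizes $\gen w$. Hence $H/Q$ is a reducible $3'$-subgroup of $\GL_2(3)$, and is a four-group.

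Since $D'$ is not abelian, $\gen{\rho_3\rho_4}$ now contains an element $y\in Q$ of order $3$. By Lemma~\ref{ends}, $y\notin\gen w$. So $y$ lies in class $3B$, its centralizer in $X$ has order $18$, and $Q$ is normal in this centralizer. As $\rho_1$ centralizes $y$, it normalizes $Q$ and hence $\gen w$. Thus $G_0$ normalizes $\gen w$. Finally, $w$ centralizes a non-abelian $3$-group and so has type $A_2$ by (F1). Therefore $G_0$ lies in a subgroup of kind (M3), contrary to Lemma~\ref{generic}.
\end{proof}

For the remaining subgroups we quote three results on rank $4$. For odd $r$, the only string C-groups of rank $4$ among the groups $\PSL_2(r)$ and $\PGL_2(r)$ are $\PGL_2(5)$, the group $\PSL_2(11)$ with type $\{3,5,3\}$, and the group $\PSL_2(19)$ with type $\{5,3,5\}$ \cite{LS1,LS2}. The rank $4$ representations of $J_1$ have type $\{5,3,5\}$ or $\{5,6,5\}$ \cite{HHL}. A string C-group of type $\{5,3,5\}$ whose facet and vertex-figure groups are both $A_5$ is a quotient of the group $\PSL_2(19)$ of the $57$-cell~\cite{Cox}.

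\begin{lemma}\label{oddfive}
If $q$ is odd, then $G$ has no string C-group representation of rank $5$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{generic} and~\ref{small}, we may assume that $G=\Gt(q)$ and that $G_0$ lies in $\PGL_2(q)$ with $p\geq 7$, in $\PSL_2(8)$, in $\PSL_2(13)$, or in $J_1$ with $q=11$. In $G_0$ the involution $\rho_1$ is not central, and its centralizer contains $\gen{\rho_1}\times D'$ with $D'$ non-abelian. This excludes $\PSL_2(8)$. By Dickson's list, in the first and third cases it leaves only the groups $\PSL_2(r)$ and $\PGL_2(r)$ with $r$ a power of $p$, and $\PSL_2(13)$.

The maximal subgroups of $J_1$ are $\PSL_2(11)$, $2\times A_5$, $D_6\times D_{10}$, $2^3\!:\!7\!:\!3$, $19\!:\!6$, $11\!:\!10$ and $7\!:\!6$. In the last four, all involution centralizers have at most three non-central involutions or have all their involutions commuting, and none contains $\gen{\rho_1}\times D'$. The group $2\times A_5$ is excluded by~\eqref{star}. In $D_6\times D_{10}$, the odd part of $\rho_3\rho_4$ would generate a non-trivial normal subgroup, against Lemma~\ref{ends}.

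Hence $G_0$ is one of the following:
\begin{itemize}
\item $\PSL_2(11)$ of type $\{3,5,3\}$, with $p=11$;
\item $\PSL_2(19)$ of type $\{5,3,5\}$, with $p=19$;
\item $J_1$ of type $\{5,3,5\}$ or $\{5,6,5\}$, with $p=11$.
\end{itemize}
By duality the same holds for $G_4$. The types of $G_4$ and $G_0$ overlap in two entries. So, up to duality, $G$ has type $\{3,5,3,5\}$, with $G_4\cong\PSL_2(11)$ and $G_0\cong J_1$. Each of $G_{04}$ and $G_{01}$ is isomorphic to $A_5$ or $2\times A_5$. The first is $A_5$ because it lies in $\PSL_2(11)$, and the second is $A_5$ by~\eqref{star}. But then $J_1$ is a quotient of $\PSL_2(19)$, which is absurd.
\end{proof}

\subsection{String C-groups of rank five in characteristic 2}

For even $q$, a similar inspection of the maximal subgroups leaves just one possibility.

\begin{lemma}\label{evenfive}
If $\TD(2^f)$ has a string C-group representation of rank $5$, then $f$ is not a power of $3$.
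\end{lemma}

\begin{proof}
Let $M$ be as in Lemma~\ref{evendih}. By duality we may assume that $M\cong\SL_2(q^3)$. Then $\rho_3$ and $\rho_4$ are long root elements of $M^\perp\cong\SL_2(q)$, and $x:=\rho_0\rho_1$ has odd order greater than $1$. Let $X$ be a maximal subgroup containing $G_4$, so that $\rho_4\notin X$. It suffices to show that $X$ is a subfield subgroup $\TD(q_0)$, since $f$ then has a prime divisor other than $3$.

The group $X$ contains a four-group, so it is not of kind (M4). The centralizer $C_X(\rho_3)$ contains $D$, and so has no normal Sylow $2$-subgroup. This excludes $\PGL_3^\eps(q)$. Four other cases remain.

Suppose that $X$ is the stabilizer of a vertex $w$. By Lemma~\ref{tree}, $C_G(\rho_4)$ fixes a vertex $u$, and $u\neq w$ as $\rho_4\notin X$. The group $G_{34}=\gen{\rho_0,\rho_1,\rho_2}$ fixes both vertices. It fixes no edge, because a Borel subgroup has a normal Sylow $2$-subgroup. Hence $u$ and $w$ are opposite, and $G_{34}$ lies in a fundamental subgroup $M_1$. Then $M_1^\perp\leq C_G(D)=M^\perp$, and these two groups have the same order by (F4), applied to $\rho_0$. So $M_1=M$, and $\rho_2$ commutes with $\rho_3$, a contradiction.

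Suppose that $X\cong\Gt(q)$ is the centralizer of an automorphism $\tau$ of order $3$. Every involution of $X$ is a root element, and the long root subgroups of $X$ are long root subgroups of $G$. By (F5), $X$ therefore contains the Sylow $2$-subgroup $U$ of $M^\perp$ that contains $\rho_3$. Now $\tau$ normalizes $C_G(D)=M^\perp$ and centralizes $U$. An automorphism of $\SL_2(q)$ that centralizes a Sylow $2$-subgroup has order at most $2$. So $\tau$ centralizes $M^\perp$, and $\rho_4\in X$, a contradiction.

Suppose that $X=M_1\times M_1^\perp$ is of kind (M5), with $M_1^\perp\cong \SL_2(q)$. As $C_X(\rho_3)$ is not a $2$-group, $\rho_3$ lies in one of the factors, and by (F5) this is $M_1^\perp$. Let $U$ be its centralizer in $M_1^\perp$, and let $u_i$ be the component of $\rho_i$ in $M_1^\perp$. Then $u_0\in U$ and $u_2\notin U$. These two elements commute, so $u_0=1$. Since $\rho_1$ is conjugate to $\rho_0$ in $D$, also $u_1=1$. Thus $M_1^\perp\leq C_G(D)=M^\perp$, so $M_1^\perp=M^\perp$ and again $\rho_4\in X$.

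Finally, suppose that $X=N_G(Z)$ is of kind (M3), with $Z=\gen z$. If $\rho_3$ inverted $Z$, then $z$ would lie in a fundamental $\SL_2(q)$ by (F5), and would centralize a subgroup $\SL_2(q^3)$. This is impossible, as $|\SL_2(q^3)|$ does not divide $|\SL_3^\eps(q)|$. So $\rho_3$ centralizes $Z$, and so does $x$, having odd order. By (F4), the abelian odd order subgroup $Z\gen x$ of $C_G(\rho_3)$ embeds in $\SL_2(q^3)$. It is therefore cyclic, of order dividing $q^3-\eps$.

By Lemma~\ref{ends} we have $x\notin Z$, so the order of $x$ does not divide $q^2+\eps q+1$. It is also prime to $q^2-\eps q+1$, which divides $q^3+\eps$. Hence $x$ is not of type $A_2$. As $x$ centralizes the $F$-stable root $\SL_2$ containing $M^\perp$, it follows from (F1) that $C_G(x)=C_M(x)\times M^\perp$. The subgroup $Z$ of this group has odd order and centralizes $\rho_3$, so $Z\leq C_M(x)$. Then $\rho_4$ centralizes $Z$, and once more $\rho_4\in X$.
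\end{proof}

\subsection{Constructions in ranks four and five}\label{constr}

It remains to give the examples for $G=\TD(q)$ with $q$ even. The relative root system is of type $\Gt$. Let $a$ be its short and $b$ its long simple root, and put $\theta:=3a+2b$. The root subgroup $X_r$ consists of elements $x_r(t)$, where $t\in\F_q$ if $r$ is long and $t\in \F_{q^3}$ if $r$ is short (see \cite[Chapter 13]{Ca}). Let $n_r:=x_r(1)x_{-r}(1)x_r(1)$.

The long root subgroups generate $\SL_3(q)$, where we identify
\[ x_{3a+b}(t)=1+tE_{12},\qquad x_b(t)=1+tE_{23},\qquad x_\theta(t)=1+tE_{13}, \]
and the opposite root elements with the transposes. The involution $n_a$ normalizes this subgroup. It interchanges $x_b(t)$ and $x_{3a+b}(t)$, and it centralizes $X_{\pm\theta}$. In $\gen{X_a,X_{-a}}\cong\SL_2(q^3)$, the element $x_a(s)n_a$ has trace $s$.

For non-zero $\lambda\in\F_{q^3}$ and $\mu\in\F_q$, define
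\[ \rho_0:=x_a(\lambda),\quad \rho_1:=n_a,\quad \rho_2:=x_{3a+b}(1),\quad \rho_3:=x_{-\theta}(1),\quad \rho_4:=x_\theta(\mu). \]
Non-consecutive generators commute, because $\gen{X_{\pm a}}$ centralizes $\gen{X_{\pm\theta}}$ and $X_{3a+b}$ centralizes $X_a$ and $X_\theta$.

\begin{lemma}\label{strings}
The involutions $\rho_0,\ldots,\rho_3$ satisfy the intersection property. If $\mu\notin\F_2$ and $\F_2(\lambda)\cap\F_2(\mu)=\F_2$, then so do $\rho_0,\ldots,\rho_4$.
\end{lemma}

\begin{proof}
We check~\eqref{ip}. The elements $\rho_2$, $\rho_2^{\rho_1}$ and $\rho_3$ generate $\SL_3(2)$, so $G_{[1,3]}=\SL_3(2)\gen{n_a}$. The group $G_{[1,2]}$ has order $16$ and is generated by $n_a$ and the upper unitriangular matrices over $\F_2$. It is the centralizer of $x_\theta(1)$ in $G_{[1,3]}$. The group $G_{[2,3]}$ has order $8$ and consists of the matrices $1+\alpha E_{12}+\beta E_{31}+\gamma E_{32}$ over $\F_2$. This proves~\eqref{ip} for $(i,j)=(1,3)$.

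The products $\rho_0\rho_1$ and $\rho_3\rho_4$ have non-zero trace in their groups $\SL_2$, and so have odd order. As $G_{[1,2]}$ and $G_{[2,3]}$ are $2$-groups, the cases $(0,2)$ and $(2,4)$ follow. The case $(0,3)$ holds because $G_{[0,2]}$ centralizes $x_\theta(1)$. This proves the first assertion.

For $(1,4)$, note that $G_{[2,4]}\leq W\rtimes G_{[3,4]}$, where $W:=\{1+\alpha E_{12}+\gamma E_{32}\mid \alpha,\gamma\in\F_q\}$. An element of this semidirect product has entries in $\F_2$ only if both its components do. The group $G_{[3,4]}$ has twice odd order and contains $x_\theta(\mu)$, so it does not contain $x_\theta(1)$. Hence its intersection with $\SL_3(2)$ is $\gen{\rho_3}$, and $G_{[2,4]}\cap G_{[1,3]}=G_{[2,3]}$.

For $(0,4)$, we have $G_{[1,4]}\leq \SL_3(\F_2(\mu))\gen{n_a}$. The field automorphism $t\mapsto t^{|\F_2(\lambda)|}$ of $G$ centralizes $G_{[0,3]}$. By hypothesis, its fixed points in $\SL_3(\F_2(\mu))\gen{n_a}$ form the group $\SL_3(2)\gen{n_a}=G_{[1,3]}$.
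\end{proof}

\begin{lemma}\label{generate}
For every $f$, the group $G=\TD(2^f)$ has a string C-group representation of rank $4$. If $f$ is not a power of $3$, it also has one of rank $5$.
\end{lemma}

\begin{proof}
Let $Y$ be $G_{[0,3]}$ or $G_{[0,4]}$. We must choose the parameters so that $Y=G$. Put
\[ A:=\{s\in\F_{q^3}\mid x_a(s)\in Y\},\qquad B:=\{t\in\F_q\mid x_b(t)\in Y\}. \]
Since $Y$ contains $\SL_3(2)$, it contains $x_r(t)$ for all long roots $r$ and all $t\in B$. The commutator relation in $\SL_3(q)$ shows that $B$ is a field. The elements $h_b(t)$ with $0\neq t\in B$ lie in $Y$ and act on $X_a$ as multiplication by $t^{\pm1}$. So $A$ is a vector space over $B$, and it contains $\lambda$.

We claim that $Y=G$ whenever $|A|\geq 4$ and $A$ generates the field $\F_{q^3}$. Indeed, the subgroup $\gen{x_a(A),n_a}$ of $\SL_2(q^3)$ then contains a four-group and fixes no point of the projective line. By Dickson's list it is conjugate to $\SL_2(k)$ for a subfield $k$, and taking traces gives $A\subseteq k$. Hence $Y$ contains $\gen{X_{\pm a}}$. The element $h_a(s)$ acts on $X_b$ as multiplication by the norm of $s^{\pm1}$, and the norm is surjective, so $B=\F_q$. Thus $Y$ contains $X_{\pm a}$ and $X_{\pm b}$, which generate $G$.

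For rank $5$, write $f=3^kd$ with $d>1$ prime to $3$. Let $\lambda$ generate the extension of $\F_2$ of degree $3^{k+1}$, and let $\mu$ generate the extension of degree $d$. Lemma~\ref{strings} applies. Moreover $\mu\in B$, so $A\supseteq \F_2(\mu)\lambda$. This set has at least four elements and generates $\F_2(\lambda,\mu)=\F_{q^3}$, as required.

For rank $4$, let $\Tr\colon\F_{q^3}\to\F_q$ be the trace, and choose $\lambda\notin \F_q$ such that $\Tr(\lambda)$ generates $\F_q$ over $\F_2$. This is possible because each fibre of $\Tr$ has $q^2$ elements, only one of which lies in $\F_q$. Label the short root subgroups so that $x_{a+b}(s)=x_a(s)^{n_b}$ and $x_{2a+b}(s)=x_a(s)^{n_bn_a}$. These two elements lie in $Y$ exactly when $s\in A$. The commutator relations of $\mathrm D_4$ give
\[ [x_a(\lambda),x_{2a+b}(\lambda)]=x_{3a+b}(\Tr(\lambda)^2). \]
Hence $B=\F_q$ and $A\supseteq\F_q\lambda$, which finishes the proof for $q>2$. For $q=2$ we also use the relation
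\[ [x_a(\lambda),x_b(1)]\in x_{a+b}(\lambda)\,x_{2a+b}(\lambda^{q+q^2})\,X_{3a+b}X_\theta. \]
It shows that $A$ contains $\lambda^6$, which differs from $\lambda$. So $|A|\geq 4$ in this case too.
\end{proof}

Parts (a) and (b) of Theorem~\ref{main} are Lemmas~\ref{six} and~\ref{oddfive}. For part (c), a non-abelian simple group has no representation of rank less than $3$. Rank $3$ occurs for all our groups, by Nuzhin's results together with \cite[Corollary 4.2]{CO}; see \cite[Section~3]{Survey}. For $\Gt(q)$, ranks $4$ and $5$ occur by \cite[Theorem 1.1 and Corollary 1.2]{Chen}. For $\TD(q)$, they are decided by Lemmas~\ref{evenfive} and~\ref{generate}. This completes the proof.

\end{document}
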